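\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

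\title{ON BRAIDED CATEGORIES WITH FEW NON-INVERTIBLE OBJECTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n$ there are only finitely many braided fusion categories over $\BC$ with $n$ non-invertible simple objects, apart from two families modeled on the Tambara-Yamagami and the symmetric near-group categories. We also determine the non-nilpotent braided generalized near-group categories of integer dimension.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

We study braided fusion categories over $\BC$ in which only a few simple objects fail to be invertible. We write $\cO(\C)$ for the set of isomorphism classes of simple objects of $\C,$ and $\C_{pt},$ $\C_{ad},$ $\C'$ for its maximal pointed subcategory, its adjoint subcategory and its M\"uger center.

\begin{definition} An $n$-near-group category is a fusion category with exactly $n$ non-invertible simple objects, up to isomorphism. A generalized near-group category is a non-pointed fusion category whose invertible objects act transitively on its non-invertible simple objects.
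\end{definition}

For $n=1$ these are the near-group categories of J. Siehler. J. Thornton \cite{Th} proved that a braided near-group category is a Tambara-Yamagami category (see \cite{Si}), or is symmetric, or is one of seven exceptional categories. The first two kinds give infinite families for every $n.$

\begin{example} \label{ex} Let $\mathcal P$ be a pointed braided category of rank $n.$\\
(i) If $\mathcal T$ is a braided Tambara-Yamagami category, then $\mathcal T\boxtimes\mathcal P$ is an $n$-near-group category with pointed adjoint subcategory.\\
(ii) For a prime power $q>2,$ the category $\Rep(\BF_q\rtimes\BF_q^\ast)\boxtimes\mathcal P$ is an $n$-near-group category generated by its M\"uger center and its invertible objects.
\end{example}

Our main theorem, proved in section 5, extends Thornton's trichotomy to every $n.$ Nothing is assumed about the number of invertible objects, the dimensions, or the existence of a pivotal structure.

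\begin{theorem} \label{main} Fix $n\geq1.$ With finitely many exceptions up to braided equivalence, every braided $n$-near-group category $\C$ satisfies one of the following:\\
(a) $\C_{ad}$ is pointed;\\
(b) every simple object of $\C$ has the form $g\otimes V$ with $g$ invertible and $V\in\C'.$
\end{theorem}

Example \ref{ex} shows that neither alternative can be omitted for any $n.$ For $n=1$ the exceptions are Thornton's seven categories. Either alternative implies that $\C_{ad}$ is symmetric (see Lemma \ref{fix}) and that $\FP(\C)\in\BZ,$ which gives the following.

\begin{corollary} For each $n,$ there are only finitely many braided $n$-near-group categories whose adjoint subcategory is not symmetric. In particular, only finitely many have irrational Frobenius-Perron dimension.
\end{corollary}

Thornton's classification has been extended in two other directions. J. Dong and A. Schopieray \cite{DSc} treat braided categories having a fusion subcategory that misses just one simple object. Braided generalized near-group categories were classified by Dong and H. Sun \cite{DSu} in the slightly degenerate case, and by Schopieray \cite{Sc} when the dimension is irrational. In section 6 we settle the remaining non-nilpotent case.

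\begin{theorem} \label{gen} Let $\C$ be a braided generalized near-group category with $\FP(\C)\in\BZ$ and $\C_{ad}$ not pointed. Then $\C$ is generated by the mutually centralizing subcategories $\C_{ad}$ and $\C_{pt},$ and $\C_{ad}$ is a near-group category. Thus $\C_{ad}$ is $\Rep(\BF_q\rtimes\BF_q^\ast)$ for some $q>2,$ or one of the three integral categories among Thornton's seven.
\end{theorem}

The closest finiteness result to Theorem \ref{main} is rank-finiteness: there are finitely many braided fusion categories of each rank (\cite{JMNR}, building on \cite{BNRW}). We use this result. What Theorem \ref{main} adds is that, outside (a) and (b), the invertible objects need not be counted. We know of no earlier statement of this kind for any $n\geq2.$ For finite groups, the corresponding questions go back to G. Seitz \cite{Se} and to I. M. Isaacs and D. Passman \cite{IP}.

De-equivariantizing and then estimating a Gauss sum is Thornton's method. The use of the core is from \cite{DGNO}, and the use of $S$-unit equations is from \cite{BNRW}. Here the orbit lengths need not be $S$-units, and we handle this with A. Levin's theorem on greatest common divisors \cite{Le}. The proof relies on the subspace theorem and, through \cite{La}, on the classification of finite simple groups. It gives no explicit bound on the number of exceptions.

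\section{Invertible objects fixing all non-invertible objects}

In this section we recall some standard facts and set up the proof of Theorem \ref{main}.

\subsection{Sphericalization and centralizers}

The sphericalization $\tilde\C$ of a fusion category $\C$ \cite[Remark 3.1]{ENO} is a spherical category with a forgetful tensor functor to $\C.$ Each $x\in\cO(\C)$ has two simple lifts, of opposite non-zero dimensions. The square of these dimensions is the squared norm $|x|^2,$ a totally positive algebraic integer, and $\dim(\C)=\sum_x|x|^2.$ The construction is canonical, so braidings and group actions lift to $\tilde\C,$ and the lifted actions preserve the spherical structure.

If $\cL$ is a fusion subcategory of a braided fusion category $\C,$ with centralizer $Z_\C(\cL),$ then by \cite[Theorem 3.14]{DGNO}
\begin{equation} \label{cent}
\FP(\cL)\FP(Z_\C(\cL))=\FP(\C)\FP(\cL\cap\C').
\end{equation}
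A symmetric fusion category has a largest Tannakian subcategory, of at least half its dimension. If that subcategory is trivial, the category is $\Ve$ or $s\Ve$ \cite[Section 2.12]{DGNO}. We denote the non-trivial simple object of $s\Ve$ by $\delta.$

For $g$ invertible and $X$ simple, let $b(g,X)$ be the scalar given by the double braiding, and let $q(g)$ be the scalar given by the braiding of $g$ with itself. The next lemma is well known (compare \cite[Lemma 3.28]{DGNO}).

\begin{lemma} \label{fix} (a) Invertible objects centralize $\C_{ad}.$\\
(b) If $g\otimes X\simeq X,$ then $q(g)b(g,X)=1.$ In particular, if $s\Ve\subseteq\C',$ then $\delta$ fixes no simple object.
\end{lemma}

\begin{proof} If $Z$ is a summand of $X\otimes Y,$ then $b(g,Z)=b(g,X)b(g,Y).$ This gives (a). For (b), lift $g$ to an object $\tilde g\in\tilde\C$ of dimension $1;$ its twist is $q(g).$ Comparing dimensions shows that $\tilde g$ fixes each lift of $X.$ Now apply the balancing axiom.
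\end{proof}

\subsection{Equivariantization}

We use the following facts from \cite[Section 4]{DGNO} and \cite{BN}. A Tannakian subcategory $\Rep(H)\subseteq\C$ gives a fusion category $\C_H$ with an action of $H$ such that $(\C_H)^H\simeq\C$ and $\FP(\C)=|H|\FP(\C_H).$ The category $\C_H$ is $H$-graded, and $H$ permutes the degrees by conjugation. The support of the grading is the normal subgroup $P$ with $\Rep(H/P)=\Rep(H)\cap\C'.$ The trivial component is braided, and its equivariantization is the centralizer of $\Rep(H).$

Each $x\in\cO(\C_H)$ has a stabilizer $H_x$ and a class $\alpha_x\in H^2(H_x,\BC^\times).$ The simple objects of $\C$ \emph{over} $x,$ that is, those whose image in $\C_H$ contains $x,$ correspond to the irreducible $\alpha_x$-representations of $H_x.$ This correspondence is compatible with tensoring by $\Rep(H).$ If a subgroup $L$ fixes $x,y,z,$ then $\Hom(z,x\otimes y)$ is a projective representation of $L$ with class $(\alpha_x\alpha_y\alpha_z^{-1})^{\pm1}.$

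For commuting $h,c\in H_x,$ put $\omega_x(h,c)=\alpha_x(h,c)/\alpha_x(c,h).$ Call $h$ \emph{regular} if $\omega_x(h,c)=1$ for all $c\in H_x$ commuting with $h.$ The number of irreducible $\alpha_x$-representations equals the number of regular conjugacy classes, and at each regular element some irreducible $\alpha_x$-character is non-zero.

\subsection{The subgroup $S$} \label{setup}

Let $\C$ be a braided $n$-near-group category with $\C_{ad}$ not pointed, and let $G$ be its group of invertible objects. Let $S\subseteq G$ be the subgroup fixing every non-invertible simple object. Then $|G:S|\leq n!.$ Put $r=n+n!.$

\begin{lemma} \label{S} The group $S$ spans a Tannakian subcategory of $\C'\cap\C_{ad},$ and $\FP(\C)\leq r\FP(\C_{ad}).$
\end{lemma}

\begin{proof} Choose a non-invertible simple $X\in\C_{ad},$ and let $s\in S.$ Then $s$ is a summand of $X\otimes X^\ast,$ so $s\in\C_{ad}.$ Lemma \ref{fix} applied to $X$ gives $q(s)=1,$ and then gives $b(s,Y)=1$ for every non-invertible simple $Y.$ For $g\in G$ we get $b(s,g)=b(s,g\otimes X)/b(s,X)=1.$ Finally, each component of the universal grading contains a non-invertible simple object or a coset of $S,$ so there are at most $r$ components.
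\end{proof}

Suppose that Theorem \ref{main} fails for $n.$ Then there is an infinite sequence of pairwise inequivalent braided $n$-near-group categories $\C$ satisfying neither (a) nor (b). By rank-finiteness $|G|\to\infty,$ so $|S|\to\infty.$ We keep this sequence through sections 3 and 5, and suppress its index. \emph{Bounded} means bounded independently of the term of the sequence and of any simple object under discussion. We freely pass to subsequences and discard finitely many terms.

\section{Tannakian subcategories containing $S$}

For each term of the sequence, let $\Rep(H)\subseteq\C$ be a Tannakian subcategory containing $S.$ In this section we determine the structure of $H.$

View $S$ as a group of linear characters of $H,$ and let $N$ be the intersection of their kernels. Then $|H:N|=|S|\to\infty$ and $|N:[H,H]|\leq n!.$ The non-linear irreducible characters of $H$ are fixed by $S,$ so they vanish outside $N.$ Column orthogonality gives
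\begin{equation} \label{anti}
|C_H(h)|=|H:[H,H]|\quad\text{and}\quad h^H=h[H,H]\qquad\text{for all }h\notin N.
\end{equation}
The group $H$ has at most $|H:[H,H]|+n$ conjugacy classes. Subtracting those outside $N,$ we see that $N$ is a union of at most $r$ classes of $H.$

\subsection{Two types of groups}

\begin{proposition} \label{types} Along a subsequence, one of the following holds.\\
(I) $H$ is nilpotent and $|N|$ is bounded.\\
(II) $H=R\rtimes Y,$ where $R=[H,H]\neq1$ is a $p$-group of bounded nilpotency class ($p$ may vary), and $Y$ is abelian with a cyclic subgroup of bounded index. Moreover $|Y\cap N|$ is bounded, $C_R(y)=1$ for all $y\in Y\setminus N,$ and $R/\Phi(R)$ is an irreducible $Y$-module with at most $r$ orbits.
\end{proposition}

\begin{proof} Suppose that $H$ is nilpotent. The order $p^m$ of a Sylow subgroup of $N$ is a sum of at most $r$ powers of $p,$ one of which is $1.$ Adding them in base $p$ requires a carry at each of $m$ places, so $m(p-1)\leq r-1.$ Hence $|N|$ is bounded.

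Suppose now that the nilpotent residual $R$ of $H$ is non-trivial. By the previous paragraph, $|N/R|$ is bounded. A finite group having an element $h$ with $|C_H(h)|=|H:[H,H]|$ is solvable \cite{La}. So $H$ has a Carter subgroup $Y,$ which is nilpotent and satisfies $H=RY.$ For $y\in Y\setminus N,$
$$|C_Y(y)|\geq|Y:[Y,Y]|\geq|Y:Y\cap[H,H]|=|H:[H,H]|=|C_H(y)|.$$
Therefore
\begin{equation} \label{carter}
C_H(y)\subseteq Y,\qquad [Y,Y]=Y\cap[H,H],\qquad y^Y=y[Y,Y].
\end{equation}

\emph{Step 1: $H/R$ has a cyclic subgroup of bounded index.} Let $V_0=R/R_1$ be a chief factor of $H.$ Since $H/R_1$ is not nilpotent, it equals $V_0\rtimes\bar Y,$ where $\bar Y\cong H/R$ is the image of $Y.$ By (\ref{carter}) for this quotient, the elements of $\bar Y$ outside $N/R$ fix no non-trivial element of $V_0.$ An abelian subgroup of $\bar Y$ therefore acts on any irreducible submodule of $V_0$ with bounded kernel and cyclic image. So it has a cyclic subgroup of bounded index.

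The centralizer $C$ in $\bar Y$ of the bounded group $[\bar Y,\bar Y]$ has bounded index and class at most two. If $B$ is a maximal abelian subgroup of $C,$ commutators embed $C/B$ into $\Hom(B,[C,C]),$ which is bounded. Hence $B$ has bounded index in $\bar Y,$ and Step 1 follows.

\emph{Step 2: $Y$ is abelian.} The group $Y/[Y,Y]\cong H/[H,H]$ has a cyclic subgroup of bounded index, so its exterior square is bounded. Hence $e=|[Y,Y]:\gamma_3(Y)|$ is bounded. The exponent of $H/N$ tends to infinity, so there is $y\in Y$ with $y^e\notin N.$ This element $y^e$ is central modulo $\gamma_3(Y),$ while its class is $y^e[Y,Y].$ Thus $[Y,Y]=\gamma_3(Y),$ and so $[Y,Y]=1.$

Now (\ref{carter}) gives $H=R\rtimes Y,$ $R=[H,H]$ and $C_R(y)=1$ for $y\in Y\setminus N.$ Also $b=|Y\cap N|=|N/R|$ is bounded. A fixed-point-free automorphism remains so on invariant sections and on their character groups. Hence:
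\begin{itemize}
\item[$(\ast)$] every non-trivial element, and every non-trivial linear character, of a $Y$-invariant section of $R$ has a $Y$-orbit of length at least $|Y|/b.$
\end{itemize}

\emph{Step 3: the structure of $R.$} Choose a series $R=R_0>R_1>\dots>R_k=1$ whose factors are chief factors of $H.$ Then $k\leq r.$ Each $R_i/R_{i+1}$ is abelian with at most $r$ orbits under $H/R_i,$ so its order is at most $r|H:R_i|.$ By induction, $|R|$ is at most a fixed power of $|Y|.$

Suppose that $R$ acts non-trivially on one of these factors $V,$ of characteristic $\ell.$ The image of $R$ in $H/C_H(V)$ contains a minimal normal subgroup, which is an abelian $\ell'$-group because $V$ is faithful and irreducible. Its weights on $V\otimes\bar\BF_\ell$ include a non-trivial $Y$-orbit. By $(\ast),$ $|V|\geq2^{|Y|/b},$ contradicting the bound on $|R|.$ So $R$ is nilpotent of class at most $r.$

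Finally, $R/\Phi(R)$ has at most $r$ orbits under $Y,$ so its order is at most $r|Y|.$ By $(\ast),$ two composition factors would make its order at least $|Y|^2/b^2.$ So it is irreducible, and $R$ is a $p$-group.
\end{proof}

\subsection{Some technical lemmas}

The first lemma is an eigenvalue argument in the style of G. Higman \cite{Hi}.

\begin{lemma} \label{weights} In type (II), let $W\subseteq R$ be a minimal normal subgroup of $H.$ Then $W$ is central in $R,$ and every $Y$-invariant multilinear map $W\times R\to\BC^\times$ or $W\times W\times R\to\BC^\times$ is trivial.
\end{lemma}

\begin{proof} As $R$ is a $p$-group, $W$ is central in $R$ and elementary abelian. So in its last variable such a map factors through $V=R/\Phi(R).$ Identify $V$ with $\BF_q,$ $q=p^m,$ where $Y$ acts through $\lambda:Y\to\BF_q^\ast.$ Then $|\lambda(Y)|\geq(q-1)/r,$ and $q\to\infty$ by $(\ast).$

The weights of $V$ over $\bar\BF_p$ are the characters $\lambda^{p^a}.$ The lower central series shows that $W$ is a composition factor of $V^{\otimes i}$ for some $1\leq i\leq r.$ A non-trivial invariant map therefore yields $a_1,\dots,a_s\in\BZ/m\BZ,$ with $1\leq s\leq2r+1,$ such that $|\lambda(Y)|$ divides $\sum_jp^{a_j}.$ Some gap between cyclically consecutive $a_j$ has length at least $m/s.$ Multiplying by a power of $p,$ we may thus assume that $0\leq a_j\leq m-m/s$ for all $j.$ Then $(q-1)/r\leq sq^{1-1/s},$ which is false for large $q.$
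\end{proof}

\begin{lemma} \label{stab} Let $x\in\cO(\C_H),$ and suppose that no invertible object of $\C$ lies over $x.$ Then:\\
(a) the regular elements of $H_x$ lie in $N$ and form at most $n$ classes of $H_x;$\\
(b) in type (II), the index $|H_x:H_x\cap R|$ is bounded.
\end{lemma}

\begin{proof} There are at most $n$ irreducible $\alpha_x$-characters. All of them are fixed by $S,$ so they vanish outside $N.$ This proves (a).

For (b), let $Y_0\subseteq Y$ be cyclic of bounded index $e.$ Suppose that $h\in H_x$ and $h^{e^2}\notin N.$ By (\ref{anti}), $h$ is conjugate to an element of $Y,$ and we may assume $h\in Y.$ Then $C_H(h^{e^2})=Y.$ On $H_x\cap Y$ the form $\omega_x$ is an alternating bicharacter. For $c\in H_x\cap Y$ we get $\omega_x(h^{e^2},c)=\omega_x(h^e,c^e)=1,$ since $h^e$ and $c^e$ lie in the cyclic group $H_x\cap Y_0.$ So $h^{e^2}$ is regular, contradicting (a).

Thus $H_xN/N$ has bounded exponent. It also has a cyclic subgroup of bounded index, so it is bounded. As $|N:R|$ is bounded, (b) follows.
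\end{proof}

\section{Arithmetic of actions with few orbits}

This section is independent of the sequence chosen in section \ref{setup}. For a set of primes $\pi,$ a \emph{$\pi$-unit} is an algebraic number that is a unit at every prime not lying over $\pi.$ For a non-zero rational number $a,$ we write $|a|=a_\pi a_{\pi'}$ for the factorization into $\pi$-part and $\pi'$-part.

\subsection{Dimensions and cocycles}

In the next three lemmas, $\K$ is a braided fusion category with $\K'=\Ve$ or $s\Ve,$ and $H$ is a finite group acting on $\K$ as a braided category, with at most $k$ orbits on $\cO(\K).$ The proof of the first lemma adapts \cite{BNRW}.

\begin{lemma} \label{primes} There are a finite set of primes $\pi\ni2$ and a number field $\mathbb K,$ depending only on $k,$ such that $\dim(\K)$ and the dimensions of the simple objects of $\tilde\K$ are $\pi$-units of $\mathbb K.$
\end{lemma}

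\begin{proof} Let $\M$ be the Drinfeld center of $\tilde\K,$ which is modular. The simple objects of the M\"uger center of $\tilde\K$ form a group $\Gamma$ of order $2$ or $4.$ The centralizer $\M_0$ of $\Gamma$ in $\M$ is generated by $\tilde\K$ and its reverse. The twist $\theta$ takes at most $2k$ values on $\cO(\tilde\K),$ so it takes at most $4k^2$ values on $\cO(\M_0).$

We use the following facts from \cite{NS} and \cite[Theorem II]{DLN}. There are a non-zero multiple $s$ of the $S$-matrix and a multiple $t$ of the twist matrix that define a representation of $\SL_2(\BZ/m\BZ)$ on the span of $\cO(\M),$ where $m$ is the order of $t.$ The order of $\theta$ divides $m,$ and all dimensions lie in $\BQ(\zeta_m).$ Each Galois automorphism $\sigma$ induces a permutation $\hat\sigma$ of $\cO(\M)$ such that
$$\sigma(s_{Y,X}/s_{1,X})=s_{Y,\hat\sigma X}/s_{1,\hat\sigma X}\qquad\text{and}\qquad t_{\hat\sigma X}=\sigma^2(t_X).$$

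A simple object $X$ lies in $\M_0$ exactly when $s_{g,X}/s_{1,X}=\dim(g)$ for all $g\in\Gamma.$ Since $\dim(g)=\pm1,$ the set $\cO(\M_0)$ is stable under $\hat\sigma.$ If a prime $\ell$ divides the order of $t_X$ for some $X\in\cO(\M_0),$ it follows that $(\ell-1)/2\leq4k^2.$ Let $\pi$ be the set of primes up to $8k^2+1.$

We claim that $m_{\pi'}=1.$ Let $u$ be the $\pi'$-part of $t.$ Then $u$ and $s^{-1}us$ generate the image $\Sigma$ of the factor $\SL_2(\BZ/m_{\pi'}\BZ),$ and they are conjugate in $\Sigma.$ The operator $u$ is the identity on the span $V_0$ of $\cO(\M_0).$ By the Verlinde formula, $sV_0$ is the space of vectors on which tensoring by each $g\in\Gamma$ acts as $\dim(g).$ The ratio $t_{g\otimes X}/t_X=\theta_gb(g,X)$ has order a power of $2,$ so $u$ commutes with tensoring by $g.$ Hence $u$ preserves $sV_0,$ and $s^{-1}us$ preserves $V_0.$

So $\Sigma$ acts on $V_0,$ and it acts trivially because it is generated by conjugates of $u.$ In particular $u$ fixes the image under $s$ of the unit object. All coordinates of this vector are non-zero and $u$ is diagonal, so $u=1.$ This proves the claim.

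By \cite[Theorem 3.9]{BNRW}, the prime ideals dividing $\dim(\M)=4\dim(\K)^2$ are those dividing the order of $\theta.$ So $\dim(\M)$ is a $\pi$-unit. The same holds for $\dim(X),$ $X\in\cO(\M),$ because $\dim(X)^2$ divides $\dim(\M)$ \cite[Proposition 8.14.6]{EGNO}.

The Galois conjugates of the dimension homomorphism of $\tilde\K$ are linearly independent and constant on $H$-orbits, so there are at most $2k$ of them. Hence the dimensions of $\tilde\K$ generate a field of degree at most $2k$ that is unramified outside $\pi.$ There are finitely many such fields by Hermite's theorem, and we let $\mathbb K$ be their compositum.
\end{proof}

\begin{lemma} \label{coprime} With $\pi$ as above and $x\in\cO(\K),$ every $\pi'$-element of $H_x$ is regular.
\end{lemma}

\begin{proof} Decompose commuting elements into their primary parts. It then suffices to show that $\alpha_x$ is trivial on each $\ell$-subgroup $P\subseteq H_x$ with $\ell\notin\pi.$ Since $\ell$ is odd, $P$ fixes the lifts of $x,$ and their class is $\alpha_x.$ So we may work in $\tilde\K,$ where we write $d_y=\dim(y).$ All congruences are modulo a fixed prime ideal over $\ell.$

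For $\beta\in H^2(P,\BC^\times),$ let $F_\beta$ be the set of $P$-fixed simple objects $y$ with $\alpha_y|_P=\beta,$ and put $\Delta_\beta=\sum_{y\in F_\beta}d_y^2.$ Non-trivial $P$-orbits have length divisible by $\ell.$ A projective representation of $P$ with non-trivial class has dimension divisible by $\ell.$ Writing $\alpha=\alpha_x|_P$ and expanding $d_xd_y$ and $d_{x^\ast}d_z,$ we get
$$d_x\Delta_\beta\equiv\sum_{y\in F_\beta}\ \sum_{z\in F_{\alpha\beta}}\dim\Hom(z,x\otimes y)\,d_yd_z\equiv d_{x^\ast}\Delta_{\alpha\beta}.$$
Since $d_x=d_{x^\ast}\not\equiv0,$ this gives $\Delta_\beta\equiv\Delta_{\alpha\beta}.$ If $\alpha\neq1,$ its order is divisible by $\ell,$ and then $\dim(\tilde\K)\equiv\sum_\beta\Delta_\beta\equiv0.$ This contradicts Lemma \ref{primes}.
\end{proof}

\begin{lemma} \label{integral} If an element $h\in H$ of odd order fixes no simple object outside $\K',$ then $\K$ is integral.
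\end{lemma}

\begin{proof} Let $\mathcal A$ be the complexified Grothendieck ring of $\K,$ taken modulo $\delta-1$ if $\K'=s\Ve.$ It is commutative and semisimple, and its basis is the set of $\cO(\K')$-orbits on $\cO(\K).$ Since $h$ has odd order, it fixes exactly one basis element, so its trace on $\mathcal A$ is $1.$ Hence $h$ fixes exactly one character of $\mathcal A.$ Every Galois conjugate of $\FP$ is such a character, so $\FP$ takes rational values, which are then integers.
\end{proof}

\subsection{A lemma on sums of $\pi$-units}

Let $\pi$ be a finite set of primes. We use three Diophantine results. The first two are cases of \cite[Theorem 1]{Ev}. They concern solutions of $x_0+\dots+x_l=0$ with no vanishing proper subsum, for fixed $l.$
\begin{itemize}
\item[(E1)] Up to scaling, there are finitely many such solutions in $\pi$-units of a given number field.
\item[(E2)] For fixed $d<1,$ there are finitely many such solutions in coprime integers with $\prod_i(x_i)_{\pi'}\leq\max_i|x_i|^d.$
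\item[(L)] \cite[Theorem 1.2]{Le} Let $f,g\in\BQ[z_1,\dots,z_k]$ be non-constant coprime polynomials, not both vanishing at the origin, and let $\varepsilon>0.$ Outside a finite union of translates of proper algebraic subgroups of $\mathbb G_m^k,$ every point $t$ whose coordinates are rational $\pi$-units has the following property: the logarithm of the greatest common divisor of the numerators of $f(t)$ and $g(t)$ is at most $\varepsilon\max_ih(t_i).$ Here $h$ is the logarithmic height.
\end{itemize}

The next lemma is in the spirit of P. Corvaja and U. Zannier's work on quotients of linear recurrences \cite{CZ}.

\begin{lemma} \label{dio} Fix $\pi$ and positive integers $l,\kappa.$ Consider a sequence of tuples $(\Delta,u_1,\dots,u_l)$ of positive integers that are $\pi$-units, such that $\Delta\to\infty$ and $U=u_1+\dots+u_l$ divides $\Delta-\kappa.$ Then along a subsequence, $u_i\leq\Delta^{o(1)}$ for some $i.$
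\end{lemma}

\begin{proof} Choose a translate of a subtorus of $\mathbb G_m^{l+1},$ of least dimension $k,$ that contains infinitely many terms, and keep only those terms. Take one term as base point and identify the subtorus with $\mathbb G_m^k.$ Then
$$\Delta=c_0t^{\lambda_0},\qquad u_i=c_it^{\lambda_i},$$
with fixed positive integers $c_i$ and fixed $\lambda_i\in\BZ^k.$ The coordinates of $t=(t_1,\dots,t_k)$ are positive rational $\pi$-units of height $O(\log\Delta).$ By minimality of $k,$ a translate of a proper algebraic subgroup contains only finitely many of the points $t.$ After a monomial change of coordinates, $\lambda_0=(a,0,\dots,0)$ with $a>0.$ So $t_1\to\infty,$ and $t_1$ has bounded denominator.

Put $f=c_0z_1^a-\kappa,$ and factor the Laurent polynomial $\varphi=\sum_{i\geq1}c_iz^{\lambda_i}$ over $\BQ$ as
$$\varphi=z^\mu\,\varphi_1(z_1)\,\varphi_2(z).$$
Here $\varphi_1$ is a product of irreducible factors of $f,$ and $\varphi_2$ is a polynomial coprime to $f.$ Let $e=\deg\varphi_1.$ Enlarge $\pi$ so that $\kappa$ and the non-zero coefficients of $\varphi_1$ and $\varphi_2$ are $\pi$-units. Then
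$$U=U_\pi\cdot\varphi_1(t_1)_{\pi'}\cdot\varphi_2(t)_{\pi'},$$
and all three factors are integers.

By (E2) applied to $\Delta-\kappa-(\Delta-\kappa)=0,$ we have $U_\pi\leq(\Delta-\kappa)_\pi\leq\Delta^{o(1)}.$ The second factor is $O(t_1^e),$ since $t_1$ has bounded denominator. The third factor divides $f(t)=\Delta-\kappa,$ so it is at most $\Delta^{o(1)}$ by (L); this is trivial if $\varphi_2$ is constant. Hence $U\leq t_1^e\Delta^{o(1)}.$

View $\varphi$ as a Laurent polynomial in $z_2,\dots,z_k.$ Any non-zero coefficient is divisible by $\varphi_1,$ and $\varphi_1(0)\neq0.$ So there are $i,j\geq1$ with $\lambda_j-\lambda_i=(e',0,\dots,0)$ and $e'\geq e.$ Then $u_i=(c_i/c_j)t_1^{-e'}u_j\leq\Delta^{o(1)},$ because $u_j\leq U.$
\end{proof}

\section{Finiteness of the exceptional categories}

We now return to the sequence of section \ref{setup} and derive a contradiction.

\subsection{The core of the adjoint subcategory is bounded}

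Put $\D=\C_{ad}.$ By Lemma \ref{fix}, every invertible object of $\D$ lies in $\D'.$ Let $\E=\Rep(H)$ be a maximal Tannakian subcategory of $\D.$ It contains $S$ by Lemma \ref{S}, so section 3 applies to $H.$ Let $\K$ be the trivial component of $\D_H,$ so that $\K^H=Z_\D(\E).$ This is the core of $\D$ in the sense of \cite{DGNO}.

The equivariantization of an $H$-stable Tannakian subcategory of $\K$ is Tannakian and contains $\E.$ So $\K$ has no non-trivial $H$-stable Tannakian subcategory. In particular $\K'$ is $\Ve$ or $s\Ve;$ let $\kappa\in\{1,2\}$ be its rank. Invertible objects of $\D$ lie over objects of $\K'.$ Hence Lemma \ref{stab} applies to every $x\in\cO(\K)\setminus\cO(\K'),$ and $H$ has at most $n+2$ orbits on $\cO(\K).$

\begin{proposition} \label{core} Along a subsequence, $\FP(\K)$ is bounded.
\end{proposition}

\begin{proof} Take $\pi$ and $\mathbb K$ from Lemma \ref{primes}. We are free to enlarge $\pi$ by finitely many fixed primes. Let $Q=O_\pi(H)$ be the largest normal $\pi$-subgroup of $H,$ and put $Q_x=Q\cap H_x.$

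\emph{Step 1: we may assume that for all simple $x\notin\K',$ the group $H_x$ is a $\pi$-group and $|H_x:Q_x|$ is bounded.} By Lemmas \ref{coprime} and \ref{stab}(a), the $\pi'$-elements of $H_x$ lie in $N$ and form at most $n$ classes of $H_x.$

In type (I), add to $\pi$ the primes dividing $|N|.$ Then $H_x$ is a $\pi$-group, so $H_x\subseteq Q.$

In type (II), $|H_x:H_x\cap R|$ is bounded by Lemma \ref{stab}(b), and we add to $\pi$ all primes up to this bound. We may assume that $p$ is constant or tends to infinity. If $p$ is constant, add it to $\pi,$ so that $R\subseteq Q.$ If $p\to\infty,$ then $H_x\cap R$ is a union of at most $n$ classes of $H_x,$ so it has boundedly many classes of its own. By Landau's theorem its order is bounded, so this $p$-group is trivial. Step 1 follows.

Let $Z$ be a Hall $\pi'$-subgroup of the solvable group $H,$ and put $M=|Z|.$ By Step 1, $Z$ acts freely on $\cO(\K)\setminus\cO(\K').$ Let $x_1,\dots,x_l$ represent the $H$-orbits on this set; we may assume that $l$ is constant and positive. Then
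\begin{equation} \label{mass}
\Delta:=\dim(\K)=\kappa+M(u_1+\dots+u_l),\qquad u_i=|x_i|^2\,|H:H_{x_i}|_\pi,
\end{equation}
and $\Delta,\kappa,u_1,\dots,u_l$ are positive $\pi$-units of $\mathbb K.$

\emph{Step 2: the case $M=1.$} By positivity, no proper subsum in (\ref{mass}) vanishes. By (E1), $\Delta$ takes finitely many values. Each $|x|^2$ is a totally positive algebraic integer, so the average of its conjugates is at least $1.$ Hence the rank of $\K$ is bounded, and so is $\FP(\K)$ by rank-finiteness.

From now on assume $M>1.$ By Lemma \ref{integral}, $\K$ is integral. So $\Delta=\FP(\K)$ and $|x|^2=d_x^2,$ where $d_x=\FP(x)$ \cite[Proposition 8.24]{ENO}. Suppose that $\Delta\to\infty.$ Applying (E2) to (\ref{mass}) gives $M^l\geq\Delta^{1/3}$ eventually. Thus any quantity bounded by $\Delta^{o(1)}$ is bounded by $M^{o(1)}.$

\emph{Step 3: small objects.} We may assume that $\log(d_x|Q:Q_x|)/\log\Delta$ converges for each of the orbits. Call $x$ \emph{small} if the limit is $0.$ The objects of $\K'$ are small. For $x\notin\K'$ we have
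\begin{equation} \label{orbit}
|H:H_x|=M\,|Q:Q_x|\,\frac{|H:Q|_\pi}{|H_x:Q_x|}.
\end{equation}
By Lemma \ref{dio}, some $u_i$ is at most $\Delta^{o(1)}.$ By (\ref{orbit}) and Step 1, this $x_i$ is small and $|H:Q|_\pi\leq\Delta^{o(1)}.$ Using (\ref{orbit}) again, the set $T$ of small objects satisfies
\begin{equation} \label{size}
T\neq\cO(\K'),\qquad |T|\leq M^{1+o(1)}.
\end{equation}

Let $x,y\in T.$ The group $Q_x\cap Q_y$ permutes the at most $d_xd_y$ simple summands of $x\otimes y.$ So each summand $z$ satisfies
$$d_z|Q:Q_z|\leq(d_xd_y)^2|Q:Q_x||Q:Q_y|,$$
and is small. Thus $T$ spans an $H$-stable fusion subcategory.

\emph{Step 4: small objects are invertible.} Take $x\in T$ of largest dimension $d.$ By Lemma \ref{fix}(b), the non-trivial simple summands of $x\otimes x^\ast$ lie outside $\K',$ and there are at most $d^2$ of them. Since $Z$ acts freely there, at most $d^4$ elements of $Z$ carry one of these summands to one of these summands. As $d^4<M,$ there is $h\in Z$ with
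$$\dim\Hom\bigl(x\otimes x^\ast,\,h(x)\otimes h(x)^\ast\bigr)=1.$$
Then $x\otimes h(x)$ is simple and small, of dimension $d^2.$ So $d=1.$

\emph{Step 5: a Gauss sum.} Now $T$ is an abelian group with an $H$-invariant quadratic form $q.$ It is a $\pi$-group, because $|T|$ divides $\Delta.$ On the radical of the associated bicharacter, $q$ is a homomorphism to $\{\pm1\}.$ Its kernel spans an $H$-stable Tannakian subcategory, so the kernel is trivial. Hence the radical has order at most $2$ and is fixed by $Z,$ so it equals $\cO(\K').$

By coprime action, $T=\cO(\K')\times T_1$ with $T_1=[T,Z].$ The form $q$ is non-degenerate on $T_1,$ and $T_1\neq1$ by (\ref{size}). So every Galois conjugate of $\tau=\sum_{x\in T_1}q(x)$ has absolute value $|T_1|^{1/2}>1.$ Since $Z$ acts freely on $T_1\setminus\{1\},$ the number $(\tau-1)/M$ is a non-zero algebraic integer. One of its conjugates has absolute value at least $1,$ so $M\leq|T|^{1/2}+1.$ This contradicts (\ref{size}), as $M\to\infty.$
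\end{proof}

\subsection{The M\"uger center has bounded index}

\begin{lemma} \label{sym} If $H$ is of type (II), then $\D$ is symmetric.
\end{lemma}

\begin{proof} By Proposition \ref{core}, every $H_x$ with $x\in\cO(\K)$ has bounded index in $H.$ Since $|H:R|\to\infty,$ Lemma \ref{stab}(b) forces $\K=\K'.$ Let $P$ be the support of the grading of $\D_H.$ If $P=1,$ then $\D=\K^H$ is symmetric. Suppose that $P\neq1.$ The linear characters of $H$ lie in $\D',$ so $P\subseteq R.$ Choose a minimal normal subgroup $W$ of $H$ inside $P.$

Each component of $\D_H$ with degree in $W$ has dimension $\kappa.$ So it consists either of $\kappa$ invertible objects or of one object of dimension $\sqrt2.$ Assigning $1$ to the first kind and $-1$ to the second gives a $Y$-invariant character of $W,$ which is trivial by $(\ast).$ Hence the simple objects with degree in $W$ form a group $\tilde W,$ an extension of $W$ by $\cO(\K').$

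The group $R$ acts trivially on $W$ and on $\cO(\K').$ Its action on $\tilde W$ is therefore given by a $Y$-invariant bilinear map $W\times R\to\cO(\K'),$ which is trivial by Lemma \ref{weights}. So $R$ fixes every $x\in\tilde W,$ and $x\mapsto\alpha_x|_R$ is a homomorphism. As $W$ is central in $R,$ the map
$$\tilde W\times W\times R\to\BC^\times,\qquad(x,w,h)\mapsto\omega_x(w,h),$$
is trilinear and $Y$-invariant. By the bilinear case of Lemma \ref{weights}, it is trivial for $x\in\cO(\K').$ So it descends to $W\times W\times R,$ and it is trivial by the same lemma.

Take $x\in\tilde W$ of degree $w\neq1.$ We have shown that every element of $W$ is regular for $\alpha_x|_R.$ So $R$ has at least $|W|$ irreducible $\alpha_x$-representations. Also $R\subseteq H_x\subseteq C_H(w)\subseteq N,$ so $|H_x:R|$ is bounded. Since $|W|\to\infty$ by $(\ast),$ the number of simple objects of $\D$ over $x$ tends to infinity. These objects do not centralize $\E,$ because $w\neq1,$ so none of them is invertible. This is a contradiction.
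\end{proof}

\begin{proposition} \label{index} Along a subsequence, $\FP(\C)/\FP(\C')$ is bounded.
\end{proposition}

\begin{proof} In type (I), apply (\ref{cent}) to $\E\subseteq\D.$ Since $S\subseteq\E\cap\D',$
$$\FP(\D)\,|S|\leq|H|^2\FP(\K)=|S|^2|N|^2\FP(\K).$$
So $\FP(\D)/|S|$ is bounded, and we conclude by Lemma \ref{S}.

In type (II), $\D\subseteq Z_\C(\D)$ by Lemma \ref{sym}. Then (\ref{cent}) and Lemma \ref{S} give $\FP(\D)\leq r\FP(\C').$ Hence $\FP(\C)\leq r^2\FP(\C').$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We change notation and let $\Rep(H)$ be the largest Tannakian subcategory of $\C'.$ It contains $S,$ so section 3 applies to it. By Proposition \ref{index}, $\B=\C_H$ has bounded Frobenius-Perron dimension, and hence bounded rank.

Suppose that $H$ is of type (II). Every $H_x$ with $x\in\cO(\B)$ has bounded index in $H.$ By Lemma \ref{stab}(b), some invertible object $g$ of $\C$ lies over $x.$ The simple objects over $x$ are then the objects $g\otimes V$ with $V\in\cO(\Rep(H)).$ So $\C$ satisfies (b), contrary to our assumption.

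Suppose that $H$ is of type (I). Let $A=H/N,$ so that $S$ spans $\Rep(A),$ and let $\F=\C_A.$ Then $\FP(\F)=|N|\FP(\B)$ is bounded. So the subgroup $A_0\subseteq A$ fixing all simple objects of $\F$ has bounded index.

Whenever $z$ is a simple summand of $x\otimes y,$ with $x,y\in\cO(\F),$ the space $\Hom(z,x\otimes y)$ is a non-zero projective representation of $A_0$ of bounded dimension. Hence the alternating bicharacter $\omega_x\omega_y\omega_z^{-1}$ on $A_0$ has a radical of bounded index. Let $A_1$ be the intersection of these boundedly many radicals. Then $|A_1|\to\infty.$

Let $X\in\cO(\C)$ lie over $x,$ and let $X_1$ be a simple summand of $X\otimes X^\ast.$ Then $X_1$ lies over a summand $z$ of $a(x)\otimes x^\ast$ for some $a\in A.$ Since $A$ is abelian, $\omega_{a(x)}=\omega_x,$ while $\omega_{x^\ast}=\omega_x^{-1}.$ So $\omega_z$ is trivial on $A_1\times A_0.$

If $X_1$ is not invertible, then it is fixed by $S,$ so its $\alpha_z$-character vanishes outside the identity of $A_z.$ Elements of the radical of $\omega_z$ act by scalars, so $\omega_z$ is non-degenerate on $A_z.$ This gives $|A_1|\leq|A_z:A_0|,$ which is bounded, a contradiction. So every such $X_1$ is invertible, and $\C$ satisfies (a). This is again contrary to our assumption, and the theorem is proved. \hfill$\square$

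\section{Braided generalized near-group categories of integer dimension}

In this section we prove Theorem \ref{gen}. Put $\D=\C_{ad}$ and choose a non-invertible simple $X\in\D.$ Every non-invertible simple object of $\C$ has the form $g\otimes X$ with $g$ invertible, and it lies in $\D$ only if $g$ does. So $\C$ is generated by $\D$ and $\C_{pt},$ which centralize each other by Lemma \ref{fix}.

Moreover, $\D$ is a generalized near-group category generated by the summands of $X\otimes X^\ast.$ Hence $\D=\D_{ad},$ and $\D$ has no non-trivial faithful grading. It is integral by \cite[Proposition 8.27]{ENO}.

\subsection{The symmetric case}

Suppose that $\D$ is symmetric, so that $\D=\Rep(H,z)$ by Deligne's theorem (see \cite[Section 2.12]{DGNO}). Since $\D=\D_{ad},$ the center of $H$ is trivial, and $z=1.$

The class functions fixed by multiplication by all linear characters are those supported on $V=[H,H].$ The linear characters have two orbits on the irreducible characters, so $V\setminus\{1\}$ is a single class. Thus $V$ is an elementary abelian minimal normal subgroup. A Carter subgroup $Y$ is a complement to $V,$ so it is abelian. Its subgroup $C_Y(V)$ is central in $H,$ hence trivial. So $Y$ acts faithfully and transitively on $V\setminus\{1\},$ and $H\cong\BF_q\rtimes\BF_q^\ast$ with $q>2.$

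\subsection{The non-symmetric case}

Now suppose that $\D$ is not symmetric. Then $\D'=\D_{pt}.$ Let $\Rep(A)$ be its largest Tannakian subcategory, so that $A$ is abelian. Put $\B=\D_A.$ This category is integral, and $\B'$ is $\Ve$ or $s\Ve.$

The simple objects of $\B$ outside $\B'$ form one orbit under $A$ together with tensoring by $\cO(\B').$ So they have a common dimension $d.$ Decomposing $x\otimes x^\ast$ and using Lemma \ref{fix}(b) gives $d^2\equiv1\pmod d.$ Hence $d=1$ and $\B$ is pointed. Put $T=\cO(\B)$ and $\bar T=T/\cO(\B').$ We have $|\bar T|>2,$ since otherwise $X\otimes X^\ast$ would lie in $\D'=\D_{pt}.$

The abelian group $A$ is transitive on $\bar T\setminus\{1\}.$ So $\bar T\cong\BF_q,$ $q=p^m,$ and $A$ acts through a surjection $A\to\BF_q^\ast.$ The double braiding is a non-degenerate invariant bicharacter on $\bar T.$ Comparing weights as in Lemma \ref{weights}, we find that $q-1$ divides $p^i+1$ for some $0\leq i<m.$ Therefore $q=3$ or $4.$

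Suppose that $\B'=s\Ve.$ Then $\cO(\B')$ has an $A$-stable complement in $T.$ For $q=3$ take the Sylow $3$-subgroup of $T,$ and for $q=4$ take $[T,A_3],$ where $A_3$ is the Sylow $3$-subgroup of $A.$ This gives a faithful $\BZ/2\BZ$-grading of $\D,$ which is impossible. So $T=\bar T.$

Let $A_0$ be the kernel of the action of $A$ on $T.$ The homomorphism $T\to H^2(A_0,\BC^\times),$ $x\mapsto\alpha_x,$ is constant on $A$-orbits, so it is trivial. Hence $\B^{A_0}$ is pointed, and its group of simple objects $\tilde T$ is an extension of $T$ by the character group $\hat A_0.$

The group $A/A_0$ acts trivially on $\hat A_0.$ Its order is prime to $|T|,$ and it has no non-trivial coinvariants on $T.$ So its group of coinvariants on $\tilde T$ is $\hat A_0,$ and $\D=(\B^{A_0})^{A/A_0}$ is faithfully graded by $\hat A_0.$ Thus $A_0=1.$

It follows that $A$ acts freely and transitively on $T\setminus\{1\}.$ So $\D$ has exactly one non-invertible simple object, and Thornton's classification \cite{Th} completes the proof. \hfill$\square$

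\end{document}
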